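\documentclass{amsart}

\usepackage{microtype}
\usepackage{booktabs}
\usepackage[colorlinks,citecolor=black,linkcolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Root systems and uniform five-dimensional sphere packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no computer calculation, of Cohn and Rajagopal's theorem that the four known $40$-point kissing configurations in $\R^5$ occur in exactly six uniform sphere packings. The antipodal pairs in each configuration form a root system, and a single reflection argument shows that its roots are translational symmetries of the packing.
\end{abstract}

\maketitle

\section{Introduction}

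How much of a sphere packing is determined by the way each sphere touches its neighbors? In five dimensions the largest known kissing configurations have $40$ points, and four have been found: the root system $D_5$, Leech's configuration $L_5$ \cite{leech}, Sz\"oll\H{o}si's $Q_5$ \cite{szollosi}, and Cohn and Rajagopal's $R_5$ \cite{cr}. Each occurs in a packing that is \emph{uniform}, meaning that any sphere can be carried to any other by a symmetry. These packings are the $D_5$ lattice, three packings of Leech for $L_5$, one of Andreanov and Kallus \cite{ak} for $Q_5$, and one of Cohn and Rajagopal for $R_5$.

Cohn and Rajagopal proved that there are no others \cite[Theorem~4.3]{cr}, and theirs is the only proof we know of. For each point of a kissing configuration, a computer enumerates the isometric embeddings of the known part of the neighboring configuration, and this search is repeated as more points become known. The case of $L_5$ is then completed by citing Conway and Sloane \cite{cs}, while the packings for $Q_5$ and $R_5$ are built from colored tilings of the plane and their symmetries are found by a case analysis.

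In this paper we replace the search with one observation that applies to all four configurations. The antipodal pairs, which are counted in \cite{cr} to tell the configurations apart, form an irreducible root system whose reflections preserve the whole configuration. This forces the kissing configuration to stay the same when we move along a root (Lemma~\ref{lemma:roots}). After that, $D_5$ and $Q_5$ are immediate, $R_5$ comes down to looking at a hexagon, and $L_5$ comes down to words in two letters. The packings for $Q_5$ and $R_5$ are obtained by reflecting a slab, and their uniformity follows from their uniqueness. We assume only textbook facts about root systems and their lattices.

Several ingredients are borrowed. The plan of propagating information from a sphere to its neighbors is that of \cite{cr}; see \cite[Section~1.3]{hales} for its classical counterpart in three dimensions. Deducing uniformity from unique propagation is the idea behind the local criterion of Delone, Dolbilin, Shtogrin, and Galiulin \cite{ddsg}. The list of uniform stackings of $D_4$ layers is due to Conway and Sloane \cite[Section~5]{cs}, and we reprove it by adapting the crystallographers' $h$--$c$ notation for close packings \cite{pk}.

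We identify a packing with its set $P$ of centers, scaled to have minimal distance~$\sqrt2$. The kissing configuration at $x\in P$ is
\[
K_x=\{v : |v|^2=2 \text{ and } x+v\in P\},
\]
and the points of $x+K_x$ are the \emph{neighbors} of $x$. A \emph{copy} of a configuration $K$ is its image under an orthogonal map, and $P$ is \emph{locally $K$} if every $K_x$ is a copy of $K$. The symbols $A_n$ and $D_n$ denote root systems, and $\Z A_n$ and $\Z D_n$ the lattices they generate. We use $D_n=\{\pm e_i\pm e_j : i<j\le n\}$ and $A_n=\{\pm(e_i-e_j) : i<j\le n+1\}$, and we identify $\R^4$ with $\R^4\times\{0\}$.

We first construct the four configurations and find their root systems (Section~\ref{sec:kissing}), and then construct and classify the packings (Section~\ref{sec:packings}).

\section{Five-dimensional kissing configurations}
\label{sec:kissing}

The lattice $\Z D_4$ has three nontrivial cosets in its dual. Their shortest vectors form three cross polytopes: $X_0=\{\pm e_1,\dots,\pm e_4\}$, and the sets $X_1$ and $X_2$ of vectors $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ with an odd and an even number of minus signs, respectively. Each satisfies $X_i=-X_i$. The symmetries of $D_4$ permute them in all six ways, since a sign change swaps $X_1$ with $X_2$, while the reflection $\rho$ perpendicular to $e_1+e_2-e_3-e_4$ swaps $X_0$ with $X_1$. For $X,Y\in\{X_0,X_1,X_2\}$, let
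\[
K(X,Y)=(X-e_5)\cup D_4\cup(Y+e_5).
\]
Then $D_5=K(X_0,X_0)$ and $L_5=K(X_0,X_1)$. In general $K(X,Y)$ is a copy of $D_5$ if $X=Y$ and of $L_5$ otherwise. It is a kissing configuration, because any two consecutive layers lie in a copy of $D_5$ and the outer layers are at distance at least~$2$.

Let $\Sigma$ denote the coordinate sum, and let $\sigma$ be the reflection across $\Sigma=0$. On both $D_5$ and $L_5$ the values of $\Sigma$ are $0$ and $\pm2$, and the points with $\Sigma=-2$ are the ten vectors $-e_i-e_j$. There are twenty points with $\Sigma=0$. In $D_5$ they form $A_4$, and in $L_5$ they are $A_3$ together with the images of
\[
(1,0,0,0,-1) \qquad\text{and}\qquad (\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12,1)
\]
under permutations of the first four coordinates. Writing $K^-$ for the part of $K$ with $\Sigma\le0$, we set
\[
Q_5=D_5^-\cup\sigma D_5^- \qquad\text{and}\qquad R_5=L_5^-\cup\sigma L_5^-.
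\]
These are kissing configurations of $40$ points, since the hyperplanes $\Sigma=\pm2$ are at distance $4/\sqrt5>\sqrt2$.

For a configuration $K$, let $E=K\cap(-K)$. The new points in $Q_5$ and $R_5$ are $\frac45(1,1,1,1,1)-e_i-e_j$, which are not integral and so are not antipodal to any point with $\Sigma=-2$. We can therefore read off $E$ from the descriptions above:
\[
\begin{array}{ccccc}
\toprule
K & D_5 & L_5 & Q_5 & R_5\\
E & D_5 & D_4 & A_4 & A_3\\
\bottomrule
\end{array}
\]
These sets have $40$, $24$, $20$, and $12$ points, which gives \cite[Theorem~2.1]{cr} by the same count as in that paper:

\begin{theorem}
\label{theorem:four}
The sets $D_5$, $L_5$, $Q_5$, and $R_5$ are pairwise non-isometric $40$-point kissing configurations in $\R^5$.
\end{theorem}

Let $V$ be the span of $E$, and let $W$ be its Weyl group, generated by the reflections $s_r(u)=u-\langle u,r\rangle r$ with $r\in E$. All four configurations have the following properties:
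\begin{enumerate}
\item The group $W$ preserves $K$, and $\langle u,r\rangle\in\{0,\pm1\}$ whenever $u\in K$, $r\in E$, and $u\ne\pm r$.
\item The action of $W$ on $V$ is irreducible.
\item No point of $K$ is orthogonal to $V$.
\end{enumerate}
Property~(3) and the inner products in~(1) are visible in the coordinates. For $D_5$ and $L_5$, the group $W$ preserves $K$ because $K$ consists of all the vectors of squared norm~$2$ in a union of cosets of $\Z E$. For $Q_5$ and $R_5$, it simply permutes the first five or four coordinates. Property~(2) holds for every irreducible root system \cite[Section~10.4]{humphreys}.

\section{From kissing configurations to sphere packings}
\label{sec:packings}

\subsection{Stacked and mirrored packings}

Let $(Y_n)_{n\in\Z}$ be a sequence with terms in $\{X_0,X_1,X_2\}$. The corresponding \emph{stacking} is the union of the \emph{layers} $P_n$ given by
\[
P_0=\Z D_4 \qquad\text{and}\qquad P_{n+1}=P_n+Y_n+e_5.
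\]
Each layer is a translate of $\Z D_4$, the shortest vectors from $P_n$ to $P_{n+1}$ are those in $Y_n+e_5$, and nonconsecutive layers are at distance at least~$2$. Thus a stacking is a packing, with kissing configuration $K(Y_{n-1},Y_n)$ along $P_n$.

Now let $S$ be the stacking whose sequence is constantly $X_0$, or the one whose sequence alternates between $X_0$ and $X_1$. Its kissing configurations are $\pm K$, where $K=D_5$ in the first case and $K=L_5$ in the second, and $\Sigma(S)=2\Z$. Call a nonempty set of centers on a hyperplane $\Sigma=\text{constant}$ a \emph{level}. Keep the two levels of $S$ with $\Sigma=-2$ and $\Sigma=0$, and reflect this slab repeatedly in its walls. Nonconsecutive levels are at distance at least $4/\sqrt5>\sqrt2$, so the result is a packing, which we call \emph{mirrored}.

Each of its kissing configurations consists of a half ($\Sigma\le0$ or $\Sigma\ge0$) of $\pm K$ and the image of that half under $\sigma$. All these halves are equivalent to $K^-$ under orthogonal maps that commute with $\sigma$, because $K$ has a symmetry that negates $\Sigma$, namely $-1$ for $D_5$ and $-\rho$ for $L_5$. Hence the two mirrored packings are locally $Q_5$ and locally $R_5$, respectively.

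Call a packing \emph{connected} if any two centers are joined by a chain of neighbors, and \emph{saturated} if no sphere can be added to it.

\begin{lemma}
\label{lemma:saturated}
The stackings and the mirrored packings are connected and saturated.
\end{lemma}

\begin{proof}
A stacking is connected because root lattices are connected and consecutive layers touch. Each level of $S$ meets each layer in exactly one translate of $\Z A_3$. Consecutive translates touch, since $K$ and $-K$ each contain a vector with $\Sigma=0$ and last coordinate~$1$. Consecutive levels also touch, so the mirrored packings are connected.

All these packings are unions of translates of $\Z A_3$, the face-centered cubic lattice, which has covering radius~$1$. Project them to the plane orthogonal to $A_3$. The layers of a stacking become parallel rows at distance~$1$, with points spaced $1$ apart. The levels of a mirrored packing become parallel rows at distance $2/\sqrt5$, with points spaced $|(-\frac14,-\frac14,-\frac14,-\frac14,1)|=\sqrt5/2$ apart. In both cases every point of the plane is at distance less than~$1$ from the projection, and so every point of $\R^5$ is at distance less than $\sqrt2$ from a center.
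\end{proof}

\subsection{Translation by roots}

The next lemma is the heart of the proof, and it uses nothing about $K$ beyond properties (1)--(3). We write $E_x$, $V_x$, and $W_x$ for the root system, subspace, and group attached to $K_x$.

\begin{lemma}
\label{lemma:roots}
Let $P$ be locally $K$, where $K$ is one of the four configurations, and let $x\in P$. Then $K_{x+v}=K_x$ for all $v\in E_x$, and $E_{x+v}=E_x$ for all $v\in K_x$.
\end{lemma}

\begin{proof}
Let $v\in E_x$ and $y=x+v$, so that $-v\in K_y$. We first show that $E_y=E_x$. Suppose $r\in E_y$ and $\langle r,v\rangle=1$. Then $K_y$ contains $-r$ and $s_r(-v)=r-v$. Viewing these two neighbors of $y$ from $x$, we see that $K_x$ contains $v-r$ and $r$. It therefore also contains $s_v(v-r)=-r$, and so $r\in E_x$.

By (1), it follows that the set $B=E_y\setminus E_x$ is orthogonal to $v$, and so by (3) its span is a proper subspace of $V_y$. This span is invariant under $W_y$: the reflection in a root of $B$ preserves every subspace containing that root, and the reflection in a root of $E_y\cap E_x$ preserves $B$. By (2), $B$ is empty. Since $|E_y|=|E_x|$, we have $E_y=E_x$, and we write $W$ for the common Weyl group.

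Next let $u\in K_x\setminus E_x$. The orbit $Wv$ spans $V_x$ by (2), so by (3) some $u'\in Wu$ is not orthogonal to $v$. Replacing $u'$ with $s_v(u')$ if necessary, we have $\langle u',v\rangle=1$. Then $x+u'$ is a neighbor of $y$, so $K_y$ contains $u'-v=s_v(u')$ and hence the whole orbit $Wu$. Thus $K_x\subseteq K_y$, and the two sets are equal.

Finally, let $v\in K_x$ be arbitrary and let $r\in E_x$. We have just shown that $v\in K_{x\pm r}$. Hence $x+v\pm r\in P$, which says that $r\in E_{x+v}$. So $E_x\subseteq E_{x+v}$, and again the two sets have the same size.
\end{proof}

\subsection{Uniform packings}

We can now prove the classification \cite[Theorem~4.3]{cr}.

\begin{theorem}[Cohn and Rajagopal]
The numbers of isometry classes of uniform sphere packings in $\R^5$ with kissing configuration $D_5$, $L_5$, $Q_5$, and $R_5$ are $1$, $3$, $1$, and $1$, respectively, for a total of six.
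\end{theorem}

\begin{proof}
First let $K$ be $D_5$, $Q_5$, or $R_5$. Say that two packings \emph{agree at $x$} if both contain $x$ and they have the same kissing configuration there. We claim that if two packings are locally $K$ and agree at $x$, then they agree at each neighbor $y=x+v$.

The claim settles these three cases. Indeed, we have constructed a connected, saturated packing $M$ that is locally $K$. Any packing that is locally $K$ can be moved to agree with $M$ at one point. It then contains $M$ by the claim and connectedness, and equals $M$ by saturation. Moreover, given $a,b\in M$, there is an isometry $\varphi$ with $\varphi(a)=b$ such that $\varphi(M)$ agrees with $M$ at $b$. Then $\varphi(M)=M$, and so $M$ is uniform.

To prove the claim, write $E$, $V$, and $W$ for $E_x$, $V_x$, and $W_x$. Lemma~\ref{lemma:roots} covers the case $v\in E$, which is all that is needed for $D_5$. For the remaining $v$, it tells us that $E_y=E$, and we also know that $-v\in K_y$.

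\smallskip
\emph{The case of $Q_5$.} Here $K_y\setminus E$ consists of two $W$-orbits, which are mirror images across the hyperplane $V$. One of them is $W(-v)$, so $K_y$ is determined.

\smallskip
\emph{The case of $R_5$.} The set $R_5\setminus A_3$ consists of six Weyl group orbits: the orbits $F_1$, $F_2$, $F_3$, $F_4$ of
\[
e_1-e_5,\qquad -e_1-e_5,\qquad -e_1-e_2,\qquad (\tfrac12,-\tfrac12,-\tfrac12,-\tfrac12,1),
\]
together with $F_5=\sigma F_3$ and $F_6=\sigma F_2$. Join two of them if they contain points with inner product~$1$. Among $F_1,\dots,F_4$, consecutive orbits are joined, and nonconsecutive ones have no positive inner products. The reflection $\sigma$ fixes $F_1$ and $F_4$, and orbits on opposite sides of its mirror are too far apart to be joined. We thus obtain a hexagon $F_1,\dots,F_6$, with orbit sizes
\[
4,\ 4,\ 6,\ 4,\ 6,\ 4.
\]
In this hexagon, a path $(F',F,F'')$ with $|F|=4$ is determined up to $\sigma$ by the ordered pair $(|F'|,|F''|)$.

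Suppose $|Wv|=4$, and let $K_y$ and $\widetilde K_y$ be the kissing configurations of the two packings at $y$. Both contain the orbit $F=W(-v)$. The two orbits $F'$ and $F''$ joined to $F$ are also the same in both, since they are the orbits of the vectors from $y$ to the common neighbors of $x$ and $y$, leaving aside those in $E$. By the previous paragraph, some orthogonal map $g$ takes $K_y$ to $\widetilde K_y$ and preserves each of $F'$, $F$, and $F''$. It fixes the centroids of $F$ and $F'$, which span the plane $V^\perp$, as one sees from the representatives above. Since $W$ permutes the four points of $F$ arbitrarily and fixes $V^\perp$, the map $g$ coincides with an element of $W$ on $F\cup V^\perp$, which spans $\R^5$. Thus $g\in W$, and $\widetilde K_y=gK_y=K_y$.

If $|Wv|=6$, we can choose coordinates so that $K_x=R_5$ and $v=-e_1-e_2$. Then we reach $y$ from $x$ by the two steps $-e_1-e_5$ and $e_5-e_2$, each of which leads to a neighbor and has an orbit of size~$4$. This completes the proof of the claim.

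\smallskip
\emph{The case of $L_5$.} Let $P$ be locally $L_5$, positioned so that $0\in P$ and $K_0=L_5$, and let $C$ be the set of centers joined to $0$ by chains of neighbors. By Lemma~\ref{lemma:roots}, $E_x=D_4$ for all $x\in C$. Hence $C+\Z D_4=C$, and each $K_x$ with $x\in C$ has the form $K(X,Y)$, being the image of $L_5$ under an orthogonal map that preserves $D_4$. Stepping up and down from $0$ shows that $C$ contains a stacking, which is all of $P$ by saturation. So the packings that are locally $L_5$ are, up to isometry, exactly the stackings with $Y_{n-1}\ne Y_n$ for all $n$.

An isometry between two such stackings takes layers to layers, because the layer through $x$ is $x+\Z E_x$. It therefore changes $(Y_n)$ by a shift or reversal of the indices and a permutation of $X_0,X_1,X_2$. Conversely, every such change comes from an isometry. Label the gap between $P_n$ and $P_{n+1}$ with $h$ if $Y_{n-1}=Y_{n+1}$, and with $c$ otherwise. Every doubly infinite word in $h$ and $c$ arises, and it determines $(Y_n)$ up to a permutation of $X_0,X_1,X_2$, since the labels and two consecutive terms determine all the other terms. Thus a shift or reversal of the layers is induced by an isometry if and only if it respects the labels.

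If $P$ is uniform, then all layers lie between the same unordered pair of labels, and so the word is one of
\[
\cdots hhhh\cdots,\qquad \cdots cccc\cdots,\qquad \cdots hchc\cdots.
\]
These words give three non-isometric packings. Each word is symmetric about every one of its letters, so any two consecutive layers are interchanged by a symmetry of the packing. Together with the translations by $\Z D_4$, these symmetries act transitively on the centers, and so all three packings are uniform.

By Theorem~\ref{theorem:four}, no packing has been counted under two different configurations.
\end{proof}

\end{document}
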